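\documentclass[a4paper,11pt,reqno]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{obs}[theorem]{\!\!}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\epsilon}{\varepsilon}

\title{A short proof of quantitative heat-kernel estimates\\
for diffusions with distributional drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
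Let $X$ be the $\R^d$-valued solution of
\[
\dd X_t=b(t,X_t)\dd t+\dd B_t ,
\]
with a Brownian motion $B$ and a drift $b$ of spatial regularity
$-\alpha>-\frac12$. We give a short proof of the upper, lower and gradient
bounds of Perkowski and van Zuijlen for the transition kernel of $X$,
including the explicit dependence on time and on $b$. After division by a
Gaussian, the gradient of the kernel solves a linear equation in an
unweighted H\"older space, and for short times this equation is a
contraction. The global bounds then follow from the Chapman--Kolmogorov
equation.

\bigskip
\emph{Keywords and phrases.} heat-kernel estimate, singular diffusion,
Brownian bridge.

\emph{MSC 2020.} \emph{Primary.} 60H10 \emph{Secondary.} 35A08.
\end{abstract}

\section{Introduction and main results}

This note is about the diffusion in $\R^d$ described by
\begin{equation}\label{eq:sde}
\dd X_t=b(t,X_t)\dd t+\dd B_t .
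\end{equation}
Here $B$ is a Brownian motion, and $b_t=b(t,\cdot)$ is only a distribution,
of regularity $-\alpha>-\frac12$. Perkowski and van Zuijlen \cite{PvZ} proved
Gaussian bounds for the transition kernel of $X$, with constants that are
explicit in time and in the size of $b$. Such explicit constants are needed
in long-time problems, for instance for the parabolic Anderson model
\cite{KPvZ}. Our aim is to give a simpler proof of their theorem.

Let $\P_x$ be the law of the solution started in $x$ (see
Section~\ref{sec:diffusion}), and let
$p(t,x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$. With the Littlewood--Paley notation of
Section~\ref{sec:notation}, we measure the drift on $[0,t]$ by
\[
\Lambda_t(b)=\|\Delta_{-1}b\|_{C_tL^\infty}^2
+\|\Delta_{\ge0}b\|_{C_tB^{-\alpha}_{\infty,1}}^{\frac2{1-\alpha}} .
\]

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,\frac12)$, $c>1$ and $\kappa\in(0,1)$. There is a $C>1$ such
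that the following holds for all
$b\in C([0,\infty),B^{-\alpha}_{\infty,1}(\R^d,\R^d))$ and $t>0$. Under
$\P_x$ the variable $X_t$ has a density $\Gamma_t(x,\cdot)$, the functions
$\Gamma_t$ and $\nabla_x\Gamma_t$ are continuous on $\R^d\times\R^d$, and for
$i\in\{0,1\}$ and $x,y\in\R^d$
\begin{align}
|\nabla^i_x\Gamma_t(x,y)|
&\le C\exp\big(Ct\Lambda_t(b)\big)\,t^{-\frac i2}\,p(ct,x-y),
\label{eq:upper}\\
\Gamma_t(x,y)
&\ge \frac1C\exp\big(-Ct\Lambda_t(b)\big)\,p(\kappa t,x-y).
\label{eq:lower}
\end{align}
\end{theorem}

The escape estimate \cite[Corollary 1.2]{PvZ} follows in a few lines.

\begin{corollary}\label{cor:escape}
For $\alpha\in(0,\frac12)$ there is a $C>0$ such that for all $b$ as above,
$x\in\R^d$ and $K,T>0$
\[
\P_x\Big(\sup_{t\le T}|X_t-x|\ge K\Big)
\le C\exp\Big(CT\Lambda_T(b)-\frac{K^2}{CT}\Big).
\]
\end{corollary}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem 1.1]{PvZ}. There the upper
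bound is stated with $t^{-i/2}\vee1$ in place of $t^{-i/2}$, and the lower
bound for some $\kappa\in(0,1)$ rather than for every $\kappa\in(0,1)$.
\end{remark}

\begin{remark}
The idea of the proof is to take $v=\nabla_x\Gamma_t(x,y)/p(ct,x-y)$ as the
unknown. In Duhamel's formula for $v$ the Gaussian weights occur only in the
combination
\[
\frac{p(c(t-s),x-z)\,p(cs,z-y)}{p(ct,x-y)} .
\]
As a function of $z$ this is a single Gaussian density, that of a Brownian
bridge. So the weights cancel exactly, and it suffices to estimate the heat
semigroup in an ordinary H\"older norm. One contraction argument then gives
the existence of the kernel for short times, its closeness to $p$, and its
continuity in $b$.
\end{remark}

\subsection{Literature}

Equation \eqref{eq:sde} was solved in dimension one by Bass and Chen
\cite{BC}, Flandoli, Russo and Wolf \cite{FRW} and Delarue and Diel
\cite{DD}, and in higher dimensions by Flandoli, Issoglio and Russo
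\cite{FIR} and Cannizzaro and Chouk \cite{CC}. As in \cite{PvZ}, we take the
definition of the process from \cite{CC}. Its well-posedness
(Theorem~\ref{thm:CC}) is the only result on singular diffusions that we
use. No heat-kernel estimate is assumed, not even for smooth drifts.

Zhang and Zhao \cite{ZZ} obtained two-sided and gradient bounds, with
implicit constants, by Zvonkin's transformation. The proof in \cite{PvZ}
first extends the theory of the Kolmogorov equation to Dirac data, using
Besov spaces of varying integrability. It then expands the kernel in a
parametrix series and bounds the terms through coupled recursions and the
asymptotics of the beta function. Both parts are avoided here. We keep from
\cite{PvZ} the reduction to smooth drifts, the separate treatment of
$\Delta_{-1}b$ and $\Delta_{\ge0}b$ by duality (Lemma~\ref{lem:duality} is a
variant of their estimate), and the plan of deducing the lower bound from a
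short-time comparison with $p$.

Closest to our argument are the works of Fitoussi \cite{Fi}, for stable
noise, and of Menozzi and Pagliarani \cite{MP}, for Brownian equations with
multiplicative and possibly degenerate noise. Both use Duhamel's formula and
Besov duality, in settings that we do not cover, and both leave the
dependence of the constants on time and drift implicit. The device of
dividing the density by a reference kernel is used in \cite{Fi}, where it is
attributed to Menozzi, Pesce and Zhang \cite{MPZ}. In \cite{Fi} it leads to
Besov estimates for products and quotients of kernels, followed by a
compactness argument. Our contribution is the observation that for
\eqref{eq:sde} the classical bridge identity makes such estimates
unnecessary and closes the equation in an unweighted space. The chaining in
Section~\ref{sec:lower} is a version of the argument of Aronson \cite{Ar} and
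Fabes and Stroock \cite{FS}.

\subsection{Notation and conventions}\label{sec:notation}

Fix a smooth dyadic partition of unity $(\rho_j)_{j\ge-1}$ as in \cite{BCD}.
Thus $\rho_{-1}$ is supported in a ball, $\rho_0$ in an annulus,
$\rho_j=\rho_0(2^{-j}\cdot)$ for $j\ge0$, $\sum_j\rho_j=1$, and
$\rho_j\rho_k=0$ if $|j-k|\ge2$. Let $\Delta_j$ be the Fourier multiplier
with symbol $\rho_j$, and put
\[
\Delta_{\ge0}=\sum_{j\ge0}\Delta_j,\qquad
\|a\|_{B^{-\alpha}_{\infty,1}}
=\sum_{j\ge-1}2^{-j\alpha}\|\Delta_ja\|_{L^\infty},\qquad
\|b\|_{C_t\mathfrak X}=\sup_{s\in[0,t]}\|b_s\|_{\mathfrak X}.
\]
We write $P_tf=p(t,\cdot)*f$, $\nabla^0f=f$ and $\nabla^1f=\nabla f$. A drift
is called \emph{smooth} if it is continuous in time with values in
$C^k_{\rm b}(\R^d,\R^d)$ for every $k$. The numbers $\alpha\in(0,\frac12)$
and $c>1$ are fixed. \emph{Constants}, including those implied by
$\lesssim$, depend only on $d$, $\alpha$, $c$ and the partition of unity,
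unless we say otherwise.

\section{Diffusions with distributional drift and their approximation}
\label{sec:diffusion}

\textbf{In this section $T>0$ is an arbitrary time horizon.}
After reversing time, the Kolmogorov backward equation of \eqref{eq:sde} with
terminal value $\phi$ has the mild form
\begin{equation}\label{eq:mild}
u_t=P_t\phi+\int_0^tP_{t-s}(b_{T-s}\cdot\nabla u_s)\dd s,
\qquad t\in[0,T].
\end{equation}

\begin{theorem}[{\cite[Theorems 3.2 and 1.2]{CC}}]\label{thm:CC}
Let $b\in C([0,T],B^{-\alpha}_{\infty,\infty}(\R^d,\R^d))$.
\begin{enumerate}
\item[\textnormal{(a)}] For $\phi\in C_{\rm c}^\infty$, equation
\eqref{eq:mild} has a unique solution $u^{\phi,b}$ in
$C([0,T],B^{3/2}_{\infty,\infty})$, and the map $b\mapsto u^{\phi,b}$ is
locally Lipschitz.
\item[\textnormal{(b)}] For $x\in\R^d$, the martingale problem for
\eqref{eq:sde} started in $x$ has a unique solution $\P_x=\P_x^b$ on
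$C([0,T],\R^d)$. By the definition of that problem, $X_0=x$ almost surely and
$(u^{\phi,b}_{T-t}(X_t))_{t\in[0,T]}$ is a martingale for every
$\phi\in C_{\rm c}^\infty$.
\end{enumerate}
\end{theorem}

Since $B^{-\alpha}_{\infty,1}$ embeds in $B^{-\alpha}_{\infty,\infty}$, this
applies to our drifts, and it gives
\begin{equation}\label{eq:law}
\E^b_x[\phi(X_T)]=u_T^{\phi,b}(x),\qquad \phi\in C_{\rm c}^\infty .
\end{equation}
For smooth $b$, It\^o's formula shows that $\P_x^b$ is the law of the
classical solution of \eqref{eq:sde}. This is a Markov process, and its
transitions after time $s$ are those of the solution with drift
$b_{s+\cdot}$.

\begin{obs}\label{obs:smoothing}
For $b\in C([0,T],B^{-\alpha}_{\infty,1})$ and $\epsilon>0$, the drift
$b^\epsilon_t=P_\epsilon b_t$ is smooth. As $P_\epsilon$ commutes with the
$\Delta_j$ and is a contraction on $L^\infty$, we have
$\Lambda_T(b^\epsilon)\le\Lambda_T(b)$. Each $\Delta_jb_t$ is Lipschitz, so
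dominated convergence in $j$ gives $b_t^\epsilon\to b_t$ in
$B^{-\alpha}_{\infty,1}$ as $\epsilon\downarrow0$. The convergence is uniform
in $t$, because the $P_\epsilon$ are contractions and $\{b_t:t\le T\}$ is
compact. By \eqref{eq:law} and Theorem~\ref{thm:CC}(a),
\begin{equation}\label{eq:convergence}
\lim_{\epsilon\downarrow0}\E^{b^\epsilon}_x[\phi(X_T)]=\E^b_x[\phi(X_T)],
\qquad \phi\in C_{\rm c}^\infty .
\end{equation}
\end{obs}

\section{Heat-kernel estimates for short times}\label{sec:short}

\textbf{All drifts in this section are smooth.}

\begin{obs}
We use the H\"older norm adapted to the length scale $\sqrt t$,
\[
\|f\|_{(t)}=\|f\|_{L^\infty}
+t^{\frac\alpha2}\sup_{x\ne x'}\frac{|f(x)-f(x')|}{|x-x'|^\alpha}.
\]
It increases with $t$ and satisfies $\|fg\|_{(t)}\le\|f\|_{(t)}\|g\|_{(t)}$.
From $1\wedge z\le z^\alpha$ for $z\ge0$ we obtain, for $0<r\le t$,
\begin{equation}\label{eq:interpolation}
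\|f\|_{(t)}\le(t/r)^{\frac\alpha2}\|f\|_{(r)}
\le3\,(t/r)^{\frac\alpha2}
\big(\|f\|_{L^\infty}+\sqrt r\,\|\nabla f\|_{L^\infty}\big).
\end{equation}
The size of $a\in C^\infty_{\rm b}(\R^d,\R^d)$ at the length scale
$\sqrt\sigma$ is measured by
\[
N_\sigma(a)=\|\Delta_{-1}a\|_{L^\infty}
+\sigma^{-\frac\alpha2}\|\Delta_{\ge0}a\|_{B^{-\alpha}_{\infty,1}} .
\]
\end{obs}

\begin{lemma}\label{lem:duality}
For $a\in C^\infty_{\rm b}(\R^d,\R^d)$, bounded $\alpha$-H\"older
$f\colon\R^d\to\R^d$, $\sigma>0$ and $i\in\{0,1\}$,
\[
\|\nabla^iP_\sigma(a\cdot f)\|_{L^\infty}
\lesssim\sigma^{-\frac i2}N_\sigma(a)\|f\|_{(\sigma)} .
\]
\end{lemma}

\begin{proof}
Since $P_\sigma=P_{\sigma/2}P_{\sigma/2}$ and
$\|\nabla p(\sigma,\cdot)\|_{L^1}\lesssim\sigma^{-1/2}$, it suffices to treat
$i=0$. Fix $x$ and put $F=p(\sigma,x-\cdot)f$, so that
$P_\sigma(a\cdot f)(x)=\int a\cdot F$. We have
$\|F\|_{L^1}\le\|f\|_{L^\infty}$, which takes care of
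$\int\Delta_{-1}a\cdot F$. Moreover,
$\|p(\sigma,\cdot-w)-p(\sigma,\cdot)\|_{L^1}\lesssim1\wedge(|w|/\sqrt\sigma)$,
and therefore
\[
\|F(\cdot-w)-F\|_{L^1}
\lesssim|w|^\alpha\sigma^{-\frac\alpha2}\|f\|_{(\sigma)} .
\]
Write $\Delta_{\ge0}a=\sum_{j\ge-1}a_j$ with $a_j=\Delta_j\Delta_{\ge0}a$;
the series converges uniformly. There is a fixed annulus $\mathcal A$ such
that the Fourier transform of $a_j$ is supported in $2^j\mathcal A$. This
includes $j=-1$, because $a_{-1}=\Delta_{-1}\Delta_0a$. Choose an even
Schwartz function $\chi$ with $\int\chi=0$ whose Fourier transform equals $1$
near $\mathcal A$, and let $\chi_j=2^{jd}\chi(2^j\cdot)$. Then
$a_j=\chi_j*a_j$, so
\[
\Big|\int a_j\cdot F\Big|
=\Big|\iint\chi_j(w)\,a_j(z)\cdot\big(F(z-w)-F(z)\big)\dd z\dd w\Big|
\lesssim2^{-j\alpha}\|a_j\|_{L^\infty}\,
\sigma^{-\frac\alpha2}\|f\|_{(\sigma)} .
\]
Summing over $j$ finishes the proof.
\end{proof}

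\begin{obs}
Next we show how the Gaussian weights $g^y_t=p(ct,\cdot-y)$ cancel. For
$0<s<t$ put
\[
r=t-s,\qquad\sigma=\frac{sr}t,\qquad m=y+\frac st(x-y).
\]
Completing the square in $z$ gives the Brownian bridge identity
\[
p(cr,x-z)\,p(cs,z-y)=p(ct,x-y)\,p(c\sigma,m-z).
\]
Because $c>1$, the functions $\psi_i=\nabla^ip(1,\cdot)/p(c,\cdot)$,
$i\in\{0,1\}$, are Schwartz functions. By scaling,
\begin{equation}\label{eq:psi}
\nabla^ip(r,w)=r^{-\frac i2}\,\psi_i\big(\tfrac w{\sqrt r}\big)\,p(cr,w).
\end{equation}
Combining the last two identities we obtain, for bounded measurable $G$,
\begin{equation}\label{eq:bridge}
\frac{\nabla^iP_{t-s}(g^y_sG)(x)}{g^y_t(x)}
=r^{-\frac i2}\,
P_{c\sigma}\Big[\psi_i\big(\tfrac{x-\cdot}{\sqrt r}\big)\,G\Big](m).
\end{equation}
\end{obs}

The right-hand side of \eqref{eq:bridge} contains no weight, so
Lemma~\ref{lem:duality} applies to it directly.

\begin{lemma}\label{lem:key}
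For $a$ and $f$ as in Lemma~\ref{lem:duality}, $y\in\R^d$, $i\in\{0,1\}$ and
$0<s<t$, with $r$ and $\sigma$ as above,
\[
\Big\|\frac{\nabla^iP_{t-s}(g^y_s\,a\cdot f)}{g^y_t}\Big\|_{(t)}
\lesssim r^{-\frac i2}\,(t/r)^{\frac\alpha2}\,N_\sigma(a)\,\|f\|_{(s)} .
\]
\end{lemma}

\begin{proof}
For a scalar Schwartz function $\varphi$ write
$f^{\varphi,x}=\varphi(\frac{x-\cdot}{\sqrt r})f$. Since
$\sigma\le r\wedge s$, we have
$\|f^{\varphi,x}\|_{(c\sigma)}\lesssim\|\varphi\|_{(1)}\|f\|_{(s)}$. By
\eqref{eq:bridge}, each component of the function to be estimated equals
$r^{-i/2}H$, where
\[
H(x)=P_{c\sigma}(a\cdot f^{\varphi,x})(m)
\]
and $\varphi$ is a component of $\psi_i$. As $m=y+\frac st(x-y)$, the chain
rule gives
\[
\partial_lH(x)=\frac1{\sqrt r}\,P_{c\sigma}(a\cdot f^{\partial_l\varphi,x})(m)
+\frac st\,\big(\partial_lP_{c\sigma}(a\cdot f^{\varphi,x})\big)(m).
\]
Now $\frac st\sigma^{-1/2}=(\frac st)^{1/2}r^{-1/2}\le r^{-1/2}$, so
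Lemma~\ref{lem:duality} yields
\[
\|H\|_{L^\infty}+\sqrt r\,\|\nabla H\|_{L^\infty}
\lesssim N_\sigma(a)\|f\|_{(s)} .
\]
The claim follows from \eqref{eq:interpolation}.
\end{proof}

We can now construct the kernel. Its distance from $p$ is governed by
\[
\eta_T(b)=T^{\frac12}\|\Delta_{-1}b\|_{C_TL^\infty}
+T^{\frac{1-\alpha}2}\|\Delta_{\ge0}b\|_{C_TB^{-\alpha}_{\infty,1}} .
\]

\begin{proposition}\label{prop:short}
There are constants $\eta_0,C_0>0$ with the following property. If $T>0$ and
$b$ is smooth with $\eta_T(b)\le\eta_0$, then $X_T$ has a density
$\Gamma^b_T(x,\cdot)$ under $\P^b_x$, and $\Gamma_T^b$ and
$\nabla_x\Gamma^b_T$ are jointly continuous. For two such drifts
$b,\tilde b$ and $i\in\{0,1\}$,
\begin{equation}\label{eq:stability}
\big|\nabla^i_x\big(\Gamma^b_T-\Gamma^{\tilde b}_T\big)(x,y)\big|
\le C_0\,\eta_T(b-\tilde b)\,T^{-\frac i2}\,p(cT,x-y).
\end{equation}
\end{proposition}

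\begin{proof}
\emph{Step 1: the contraction.} Let $\cE$ be the Banach space of continuous
functions $(t,x,y)\mapsto v^y_t(x)\in\R^d$ on $(0,T]\times\R^d\times\R^d$ for
which
\[
\|v\|_\cE=\sup_{t\in(0,T],\,y\in\R^d}\sqrt t\,\|v^y_t\|_{(t)}<\infty .
\]
For a smooth drift $b$, $v\in\cE$ and $i\in\{0,1\}$ define
\[
(\cK^i_bv)^y_t=\frac1{g^y_t}\int_0^t
\nabla^iP_{t-s}\big(g^y_s\,b_{T-s}\cdot v^y_s\big)\dd s .
\]
This is continuous in $(t,x,y)$ by dominated convergence. Indeed, insert
\eqref{eq:bridge} and substitute $s=\theta t$ and $z=m+\sqrt\sigma\,w$. The
resulting integrand is continuous in $(t,x,y)$, and locally in these
variables it is bounded by a multiple of
$\theta^{-1/2}(1-\theta)^{-1/2}p(c,w)$.

With $s=\theta t$ we have $r=(1-\theta)t$ and $\sigma=\theta(1-\theta)t$, and
thus $\sqrt t\,N_\sigma(b_{T-s})\le(\theta(1-\theta))^{-\alpha/2}\eta_T(b)$.
So Lemma~\ref{lem:key} gives
\[
t^{\frac i2}\|(\cK^i_bv)^y_t\|_{(t)}
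\lesssim\eta_T(b)\,\|v\|_\cE
\int_0^1\theta^{-\frac{1+\alpha}2}(1-\theta)^{-\frac12-\alpha}\dd\theta .
\]
The integral is finite because $\alpha<\frac12$. Hence there is a constant
$C_1$ such that
\begin{equation}\label{eq:K}
t^{\frac i2}\|(\cK^i_bv)^y_t\|_{(t)}\le C_1\,\eta_T(b)\,\|v\|_\cE .
\end{equation}
Set $\eta_0=1/(2C_1)$ and suppose that $\eta_T(b)\le\eta_0$. Then $\cK^1_b$
has norm at most $\frac12$ on $\cE$. By \eqref{eq:psi}, the function
$\bar v^y_t=\nabla p(t,\cdot-y)/g_t^y$ belongs to $\cE$, with norm
$\|\psi_1\|_{(1)}$. So there is a unique $v\in\cE$ with
\begin{equation}\label{eq:fixed}
v=\bar v+\cK^1_bv,\qquad\text{and}\qquad\|v\|_\cE\le2\|\psi_1\|_{(1)} .
\end{equation}

\emph{Step 2: the kernel.} Define $U^y_t$ by the case $i=0$ of
\begin{equation}\label{eq:U}
\nabla^iU^y_t=\nabla^ip(t,\cdot-y)+g^y_t\,(\cK^i_bv)^y_t .
\end{equation}
The case $i=1$ follows by differentiating under the time integral, which is
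allowed since by \eqref{eq:bridge} the gradient of the integrand is bounded
by a multiple of $s^{-1/2}(t-s)^{-1/2}$. In particular $U$ and $\nabla U$ are
continuous, and $\nabla U_t^y=g^y_tv^y_t$ by \eqref{eq:fixed}. Therefore
\[
U^y_t=p(t,\cdot-y)+\int_0^tP_{t-s}(b_{T-s}\cdot\nabla U^y_s)\dd s .
\]
Let $\phi\in C_{\rm c}^\infty$ and $\bar u_t=\int U^y_t\phi(y)\dd y$. Then
$\|\nabla\bar u_t\|_{L^\infty}\le t^{-1/2}\|v\|_\cE\|\phi\|_{L^\infty}$, and
by Fubini's theorem $\bar u$ solves \eqref{eq:mild} for $t>0$. Hence
$D(t)=\|\nabla(\bar u_t-u_t^{\phi,b})\|_{L^\infty}$ is integrable on $(0,T]$
and satisfies
\[
D(t)\le A\int_0^t(t-s)^{-\frac12}D(s)\dd s ,
\]
with a finite $A$ that depends on $\sup|b|$. Inserting this inequality into
itself gives $D(t)\le\pi A^2\int_0^tD(s)\dd s$, so $D=0$ by Gronwall's lemma.
Then \eqref{eq:mild} shows that $\bar u_T=u_T^{\phi,b}$. By \eqref{eq:law},
$\Gamma_T^b(x,y)=U^y_T(x)$ is the density of $X_T$.

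\emph{Step 3: dependence on the drift.} Let $\tilde v$ be the fixed point for
$\tilde b$. As $\cK^i_bv$ is bilinear in $(b,v)$,
\[
\cK^i_bv-\cK^i_{\tilde b}\tilde v
=\cK^i_b(v-\tilde v)+\cK^i_{b-\tilde b}\tilde v .
\]
For $i=1$ the left-hand side is $v-\tilde v$, so \eqref{eq:K} gives
$\|v-\tilde v\|_\cE\le2C_1\eta_T(b-\tilde b)\|\tilde v\|_\cE$. Using
\eqref{eq:K} once more, for both values of $i$,
\[
T^{\frac i2}\big\|(\cK^i_bv-\cK^i_{\tilde b}\tilde v)^y_T\big\|_{L^\infty}
\le2C_1\,\eta_T(b-\tilde b)\,\|\tilde v\|_\cE .
\]
By \eqref{eq:U} and \eqref{eq:fixed}, this is \eqref{eq:stability} with
$C_0=4C_1\|\psi_1\|_{(1)}$.
\end{proof}

\section{Heat-kernel upper bounds}\label{sec:upper}

\textbf{From here on we fix $t>0$ and
$b\in C([0,\infty),B^{-\alpha}_{\infty,1}(\R^d,\R^d))$, and we abbreviate
$\Lambda=\Lambda_t(b)$.}
We cut $[0,t]$ into pieces on which Proposition~\ref{prop:short} applies, and
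at the same time we remove the smoothing.

\begin{lemma}\label{lem:factor}
Under $\P_x$ the variable $X_t$ has a density $\Gamma_t(x,\cdot)$ such that
$\Gamma_t$ and $\nabla_x\Gamma_t$ are jointly continuous. For each
$\delta\in(0,1]$ there is a $\tau>0$, independent of $b$ and $t$, with the
following property. If $n\in\N$, $n\ge t\Lambda/\tau$ and $h=t/n$, then for
$i\in\{0,1\}$
\begin{equation}\label{eq:CK}
\nabla_x^i\Gamma_t(x,y)=\int_{(\R^d)^{n-1}}
\nabla_x^iq_1(x,z_1)\,q_2(z_1,z_2)\cdots q_n(z_{n-1},y)\dd z ,
\end{equation}
where the kernels $q_k$ are nonnegative and satisfy
\begin{equation}\label{eq:q}
|\nabla^i_xq_k(x,y)-\nabla^ip(h,x-y)|\le\delta\,h^{-\frac i2}\,p(ch,x-y).
\end{equation}
\end{lemma}

For $n=1$ the identity \eqref{eq:CK} means $\Gamma_t=q_1$. Note that by
\eqref{eq:psi}, with $M=1+\|\psi_0\|_{L^\infty}+\|\psi_1\|_{L^\infty}$, the
bound \eqref{eq:q} implies
\begin{equation}\label{eq:qM}
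|\nabla_x^iq_k(x,y)|\le Mh^{-\frac i2}p(ch,x-y).
\end{equation}

\begin{proof}
Choose $\tau$ with
$\tau^{1/2}+\tau^{(1-\alpha)/2}\le\eta_0\wedge(\delta/C_0)$. Let $b^\epsilon$
be as in \ref{obs:smoothing} with $T=t$, and let
$b^{\epsilon,k}=b^\epsilon_{(k-1)h+\cdot}$ for $1\le k\le n$. Since
$h\Lambda\le\tau$,
\[
\eta_h(b^{\epsilon,k})
\le(h\Lambda)^{\frac12}+(h\Lambda)^{\frac{1-\alpha}2}
\le\eta_0\wedge(\delta/C_0).
\]
Let $q_k^\epsilon=\Gamma_h^{b^{\epsilon,k}}\ge0$ be the kernel of
Proposition~\ref{prop:short}. It satisfies \eqref{eq:q}, by
\eqref{eq:stability} with $\tilde b=0$. Furthermore,
$\eta_h(b^{\epsilon,k}-b^{\epsilon',k})\to0$ as
$\epsilon,\epsilon'\downarrow0$, so by \eqref{eq:stability} both
$q_k^\epsilon$ and $\nabla_xq^\epsilon_k$ converge uniformly. The limit $q_k$
is nonnegative, satisfies \eqref{eq:q}, and is continuous together with
$\nabla_xq_k$.

Define $\Gamma_t$ by \eqref{eq:CK} with $i=0$. By \eqref{eq:qM} and dominated
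convergence, \eqref{eq:CK} holds for $i=1$ as well, and $\Gamma_t$ and
$\nabla_x\Gamma_t$ are continuous. For $\phi\in C_{\rm c}^\infty$, the Markov
property of the smooth diffusion gives
\[
\E^{b^\epsilon}_x[\phi(X_t)]
=\iint q_1^\epsilon(x,z_1)\cdots q_n^\epsilon(z_{n-1},y)\,\phi(y)\dd z\dd y .
\]
Let $\epsilon\downarrow0$, using \eqref{eq:convergence} on the left and
dominated convergence on the right. This shows that $\Gamma_t(x,\cdot)$ is a
density of $X_t$ under $\P^b_x$. A continuous density is unique, so
$\Gamma_t$ depends neither on $\delta$ nor on $n$.
\end{proof}

\begin{proof}[Proof of the upper bound \eqref{eq:upper} of
Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:factor} with $\delta=1$ and
$n=1+\lfloor t\Lambda/\tau\rfloor$. By \eqref{eq:CK}, \eqref{eq:qM} and the
semigroup property of $p$,
\[
|\nabla^i_x\Gamma_t(x,y)|\le M^n(t/n)^{-\frac i2}p(ct,x-y)
\le(2M)^{1+t\Lambda/\tau}\,t^{-\frac i2}\,p(ct,x-y).\qedhere
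\]
\end{proof}

\section{Heat-kernel lower bounds}\label{sec:lower}

For the lower bound we keep in \eqref{eq:CK} only those points
$z_1,\dots,z_{n-1}$ that stay close to the segment from $x$ to $y$.

\begin{proof}[Proof of the lower bound \eqref{eq:lower} of
Theorem~\ref{thm:main}]
Let $\nu$ be $(2\pi)^{-d/2}$ times the volume of the unit ball, and set
\[
L=2+\log2+|\log\nu|,\qquad R=\sqrt{\frac{2L\kappa}{1-\kappa}},\qquad
\delta=\frac12e^{-(R+2)^2/2}.
\]
Given $x,y\in\R^d$, apply Lemma~\ref{lem:factor} with this $\delta$ and
\[
n=1+\Big\lfloor\frac{t\Lambda}\tau+\frac{|x-y|^2}{R^2t}\Big\rfloor .
\]
Since $p(ch,\cdot)\le(2\pi h)^{-d/2}$, the bound \eqref{eq:q} and the choice
of $\delta$ give
\begin{equation}\label{eq:near}
q_k(z,z')\ge\tfrac12\,p(h,z-z')\qquad\text{if }|z-z'|\le(R+2)\sqrt h .
\end{equation}
Restrict the integral in \eqref{eq:CK} to the points
$z_k=x+\frac kn(y-x)+w_k$ with $|w_k|\le\sqrt h$, and put $w_0=w_n=0$, so
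that $z_0=x$ and $z_n=y$. The choice of $n$ ensures that
$|x-y|/n\le R\sqrt h$, so \eqref{eq:near} applies to every factor. Because
the increments $w_k-w_{k-1}$ sum to zero,
\[
\sum_{k=1}^n\frac{|z_k-z_{k-1}|^2}{2h}
=\frac{|x-y|^2}{2t}+\sum_{k=1}^n\frac{|w_k-w_{k-1}|^2}{2h}
\le\frac{|x-y|^2}{2t}+2n .
\]
Each of $w_1,\dots,w_{n-1}$ ranges over a ball of volume
$\nu(2\pi h)^{d/2}$. As $h\le t$, it follows that
\[
\Gamma_t(x,y)\ge2^{-n}\,\nu^{n-1}\,(2\pi h)^{-\frac d2}\,
e^{-\frac{|x-y|^2}{2t}-2n}\ge e^{-Ln}\,p(t,x-y).
\]
Finally we insert the value of $n$ and use
$\frac12+\frac L{R^2}=\frac1{2\kappa}$ to obtain
\[
\Gamma_t(x,y)\ge\kappa^{\frac d2}\,e^{-L(1+t\Lambda/\tau)}\,p(\kappa t,x-y).
\]
Neither $L$ nor $\tau$ depends on $b$, $t$, $x$ or $y$. This proves
\eqref{eq:lower}, and with it Theorem~\ref{thm:main}.
\end{proof}

\section{Proof of Corollary~\ref{cor:escape}}

We use the stopping argument behind Ottaviani's maximal inequality. For
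$s\in[0,T)$ and $z\in\R^d$, the bound \eqref{eq:upper} with $c=2$, applied to
the drift $b_{s+\cdot}$, and the Gaussian tail estimate give
\[
\P_z^{b_{s+\cdot}}\big(|X_{T-s}-z|\ge K/3\big)
\le Q:=2^{\frac d2}C\exp\Big(CT\Lambda_T(b)-\frac{K^2}{72T}\Big).
\]
Take $\phi\in C_{\rm c}^\infty$ with $0\le\phi\le1$, $\phi(y)=1$ for
$|y-x|\le K/3$ and $\phi(y)=0$ for $|y-x|\ge2K/3$, and let $u=u^{\phi,b}$. By
\eqref{eq:law} for the shifted drifts, $u_T(x)\ge1-Q$, and $u_{T-s}(z)\le Q$
whenever $s\in[0,T]$ and $|z-x|=K$. Let $S$ be the first time at which
$|X_S-x|=K$. Stopping the bounded continuous martingale $u_{T-s}(X_s)$ at
$S\wedge T$ yields
\[
1-Q\le u_T(x)\le\P_x(S>T)+Q .
\]
Hence $\P_x(S\le T)\le2Q$, as claimed. \qed

\end{document}
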